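\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\CNF}{\mathrm{CNF}}
\newcommand{\DL}{\mathrm{DL}}
\newcommand{\PTF}{\mathrm{PTF}}
\newcommand{\Accept}{\mathsf{Accept}}
\newcommand{\Reject}{\mathsf{Reject}}
\newcommand{\yes}{\mathrm{yes}}
\newcommand{\no}{\mathrm{no}}
\newcommand{\enc}{\mathrm{enc}}
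\newcommand{\wt}{\widetilde}

\title{Two Is Company:\\ Distribution-Free Testing of $k$-CNF and $k$-DNF Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, the number of samples and queries needed to test whether a
function of $n$ Boolean variables is a $k$-CNF (or $k$-DNF) formula under an unknown distribution.
Learning these formulas costs $\Theta(n^k)$. Testing them was understood only for $k=1$, where it
costs $\wt\Theta(n^{1/3})$. We show that the cost is $\wt\Theta(n/\eps)$ for $k=2$ and
$\wt\Theta(n^k/\eps)$ for every fixed $k\ge3$. Thus testing is polynomially cheaper than learning
exactly when $k\le2$.

One step of the tester for $k=2$ adapts the method of function reconstruction, which Chen,
Ferreira Pinto Jr., Harms and Servedio introduced for distribution-robust testing. The lower bound
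also shows that $k$-decision lists ($k\ge3$) and degree-$k$ polynomial threshold functions
($k\ge2$) are almost as hard to test as to learn, even with membership queries.
\end{abstract}

\section{Introduction}

Before paying to learn a function from some class, one would like to know whether the class fits
the function at all. A learner can answer this question, but then nothing has been saved.
Goldreich, Goldwasser and Ron \cite{GGR98} asked when the answer can be had more cheaply. In the
setting of PAC learning, where the distribution is arbitrary and unknown, this question is still
open for some of the oldest concept classes. Among them is the class of $k$-CNF formulas, which
Valiant learned in the paper that defined the model \cite{Val84}. The following example shows where
the difficulty lies.

\begin{example}
There are $N=\Theta(n^k)$ clauses of width at most $k$. If we regard each clause as a new variable,
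then a $k$-CNF is a conjunction of some of these $N$ variables.This is all that a learner needs: it keeps the clauses that no positive sample falsifies, and it
succeeds after $O(N/\eps)$ samples.

Conjunctions of $N$ variables can be tested with $\wt O(N^{1/3})$ queries \cite{CX16}, so one might
hope for the same saving here. But conjunction testers work by walking from a positive string to a
negative one, and reading off a falsified literal at the step where the value changes. With wider
clauses, every neighbour of a positive string may be negative, and then a change of value
identifies nothing. Nor can the tester set the $N$ new variables independently. It is not clear
whether queries are of any use.
\end{example}

We show that they are very useful for $k=2$ and almost useless for $k\ge3$.

\subsection{Distribution-Free Testing}

For a distribution $\cD$ over $\zo^n$, let $\dist_\cD(f,g)=\Pr_{x\sim\cD}[f(x)\ne g(x)]$. A
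function $f$ is \emph{$\eps$-far} from a class $\bbP$ if $\dist_\cD(f,g)>\eps$ for all $g\in\bbP$.

\begin{definition}[Distribution-Free Testing]
A \emph{distribution-free tester} for $\bbP$ receives $\eps>0$, may query
$f\colon\zo^n\to\zo$ adaptively, and may draw labeled samples from an unknown distribution $\cD$.
For every $f$ and $\cD$, the following must hold with probability at least $3/4$:
\begin{enumerate}
\item \textbf{Completeness.} It outputs $\Accept$ when $f\in\bbP$.
\item \textbf{Soundness.} It outputs $\Reject$ when $f$ is $\eps$-far from $\bbP$ under $\cD$.
\end{enumerate}
Its \emph{cost} is the number of samples plus the number of queries. It is \emph{one-sided} if it
never rejects a member of $\bbP$, and \emph{sample-based} if it makes no queries.
\end{definition}

We consider three classes, with $k$ a constant.
\begin{itemize}
\item $\CNF_k$ consists of the conjunctions of clauses with at most $k$ literals each. Negating $f$
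turns a $k$-DNF into a $k$-CNF, so our results for $\CNF_k$ hold for $k$-DNF formulas too.
\item $\DL_k$ consists of the $k$-decision lists \cite{Riv87}. Such a list is a sequence of terms
with at most $k$ literals, each carrying an output bit. The first satisfied term gives the value,
and a default bit is used if there is none.
\item $\PTF_k$ consists of the polynomial threshold functions $\mathbf 1[p(x)\ge0]$ with
$\deg p\le k$.
\end{itemize}
We have $\CNF_k\subseteq\DL_k\subseteq\PTF_k$, and all three have VC dimension $\Theta(n^k)$. So
each can be tested by checking whether $O(n^k\log(1/\eps)/\eps)$ samples are consistent with the
class \cite{BEHW89}. Learning each of them costs $\Omega(n^k)$ even with queries \cite{Tur93}.

The case $k=1$ has been studied at length; we quote the bounds for constant $\eps$. Glasner and
Servedio \cite{GS09} proved $\wt\Omega(n^{1/5})$ for conjunctions, decision lists and halfspaces.
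Dolev and Ron \cite{DR11} tested conjunctions at cost $\wt O(\sqrt n)$, and Chen and Xie
\cite{CX16} found the tight bound $\wt\Theta(n^{1/3})$. Chen, Fei and Patel \cite{CFP24} showed that
decision lists also have sublinear testers, while Chen and Patel \cite{CP22} showed that halfspaces
require $\wt\Omega(n)$.

Less is known for $k\ge2$. Blais, Ferreira Pinto Jr.\ and Harms \cite{BFH21} proved sample-based
lower bounds for many classes, including polynomial threshold functions (see \cite{CFHPS26} for
recent work on halfspaces). When queries are allowed, we know of no earlier tester for any of the
three classes that beats learning, and of no lower bound beyond those for $k=1$.

\subsection{Results}

\begin{theorem}\label{thm:main}
Fix $k\ge2$ and let $2^{-n^{1/4}}\le\eps\le1/4$. Up to factors polylogarithmic in $n/\eps$, the
cost of distribution-free testing of $\CNF_k$ is
\[
 n/\eps\quad\text{if }k=2,\qquad\qquad n^k/\eps\quad\text{if }k\ge3 .
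\]
The cost is also $n^k/\eps$, up to such factors, for $\DL_k$ with $k\ge3$ and for $\PTF_k$ with
$k\ge2$.
\end{theorem}

In terms of the VC dimension $N$, testing $k$-CNF formulas therefore costs about $N^{1/3}$,
$N^{1/2}$ and $N$ for $k=1$, $k=2$ and $k\ge3$, respectively. Table~\ref{tab:results} places these
bounds beside the earlier ones.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l|l}
 & $k=1$ (earlier work) & $k=2$ & $k\ge3$\\ \hline
$\CNF_k$ & $\wt\Theta(n^{1/3})$ \cite{CX16}
 & $\wt\Theta(n)$ (Thms.~\ref{thm:upper}, \ref{thm:lower2})
 & $\wt\Theta(n^k)$ (Thm.~\ref{thm:lowerk})\\
$\CNF_k$, sample-based & $\wt\Theta(n)$ \cite{CFP24}
 & $\wt\Theta(n^2)$ (Prop.~\ref{prop:samples})
 & $\wt\Theta(n^k)$ (Thm.~\ref{thm:lowerk})\\
$\DL_k$ & $\wt\Omega(\sqrt n)$, $\wt O(n^{11/12})$ \cite{CFP24}
 & $\wt\Omega(n)$ (Thm.~\ref{thm:lower2}), $O(n^2)$
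 & $\wt\Theta(n^k)$ (Thm.~\ref{thm:lowerk})\\
$\PTF_k$ & $\wt\Theta(n)$ \cite{CP22}
 & $\wt\Theta(n^2)$ (Thm.~\ref{thm:lowerk})
 & $\wt\Theta(n^k)$ (Thm.~\ref{thm:lowerk})\\
\end{tabular}
\caption{The cost of distribution-free testing for small constant $\eps$. In every entry, learning
costs $\Theta(n^k)$.}
\label{tab:results}
\end{table}

\subsection{Techniques and Theorem Statements}

\subsubsection{Algorithmic Technique I: Picky Testing}

We borrow a term from Chen, Ferreira Pinto Jr., Harms and Servedio \cite{CFHS26}. They call
a tester \emph{picky} if it is sound on all inputs, but complete only on inputs that satisfy an
extra assumption. Their assumptions concern the distribution. Ours is that the tester has been given
a \emph{frame}: a list of $n+1$ satisfying assignments in triangular form. Given a frame, two binary
searches turn any negative string into a clause of the formula that it falsifies. A birthday
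argument over the $O(n^2)$ possible clauses, as in \cite{DR11}, then gives a picky tester of cost
$\wt O(n/\eps)$.

\subsubsection{Algorithmic Technique II: Reconstructing a Frame}

A $2$-CNF need not have a frame. Here we use an idea from \cite[Sections~3 and~4]{CFHS26},
which builds on \cite{Bsh20}: replace $f$ by a restriction that lies in an easier subclass, test the
restriction, and make sure that the replacement changes little under $\cD$. In \cite{CFHS26} the
restriction is chosen for the uniform distribution, so the tester may have to abstain under other
distributions. We choose it from $O(n/\eps)$ samples of $\cD$ itself, by merging the variables that
no positive sample separates. The same samples supply a frame for the restricted formula, and the
tester never needs to abstain.

\begin{theorem}\label{thm:upper}
For all $n\ge2$ and $\eps\in(0,1)$, there is a one-sided distribution-free tester for $\CNF_2$ with
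cost $O(n\sqrt{\log n}/\eps)$ and running time polynomial in $n/\eps$.
\end{theorem}

\subsubsection{Lower Bounds}

Our no-instances put random labels on a large set of strings. The yes-instances use a smaller set,
on which a formula can reproduce any labels. Samples cannot reveal which size was used, by the
hardness of estimating support size; this reduction is due to \cite{BFH21}. The new task is to
extend the labels to the whole cube so that the answer to every query can be predicted from the
samples. As in the monotonicity lower bound of \cite{CFHS26}, the no-function is defined from the
hidden support of the distribution.

For width two, we tie the variables together in secret groups, which a tester cannot find without
about $n$ samples.

\begin{theorem}\label{thm:lower2}
Let $\CNF_2\subseteq\bbP\subseteq\PTF_2$. Let $\eps\le1/4$ and let $s$ be an integer with
$4\log n\le s\le n^{1/3}$. A distribution-free tester for $\bbP$ that makes at most $2^s$ queries
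must draw $\Omega\big(n/(\eps s\log^3n)\big)$ samples.
\end{theorem}

From width three on, a formula can check a computation. We use this to build a $k$-CNF that accepts
exactly the members of a list of about $n^k$ secret passwords.

\begin{theorem}\label{thm:lowerk}
Suppose that $k\ge3$ and $\CNF_k\subseteq\bbP\subseteq\PTF_k$, or that $k=2$ and $\bbP=\PTF_2$. Let
$\eps\le1/4$ and let $s$ be an integer with $(k+2)\log n\le s\le n^{1/3}$. A distribution-free
tester for $\bbP$ that makes at most $2^s$ queries must draw
$\Omega\big(n^k/(\eps s\log^2n)\big)$ samples.
\end{theorem}

The closest earlier result is the trade-off between samples and queries that \cite{CP22} proved for
halfspaces. The idea of making membership queries useless by having the concept authenticate its
input goes back to Angluin and Kharitonov \cite{AK95}, who used digital signatures. Our bounds are
unconditional.

Theorem~\ref{thm:main} follows from these three theorems and the learning bound. Indeed, take
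$s=\lceil(k+2)\log(n/\eps)\rceil$. Then $s\le n^{1/3}$ for large $n$, and a tester of cost at most
$n^k/\eps$ makes at most $2^s$ queries.

\subsection{Discussion and Open Problems}

Our results leave a polynomial gap for one of the classes in Table~\ref{tab:results} with $k\ge2$.

\begin{problem}
Can $2$-decision lists be tested at cost $n^{2-\Omega(1)}$?
\end{problem}

Our lower bounds for testers with queries rely on formulas that contain both positive and negative
literals.

\begin{problem}
What is the cost of testing monotone $k$-DNF formulas for $k\ge2$?
\end{problem}

\subsection{Notation and Conventions}

We identify a string with the set of its $1$-coordinates, and write $y+u$ for $y\cup\{u\}$. We let
$[i]=\{1,\dots,i\}$ and $[0]=\emptyset$. A string is \emph{positive} if its label is $1$ and
\emph{negative} otherwise. Logarithms are in base $2$, and hidden constants may depend on $k$.
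In the lower bounds, $n$ is large, and \emph{with high probability} means with probability
$1-o(1)$ as $n\to\infty$, uniformly in the other choices.

\section{Algorithmic Technique I: Picky Testing}\label{sec:picky}

In this section $g$ is a function on $\zo^r$ with $r\le n$ and $g(\emptyset)=1$.

\begin{definition}[Frame]
A \emph{frame} is a list of sets $d_1,\dots,d_r$ with $u\in d_u\subseteq[u]$ for all $u\in[r]$. The
function $g$ \emph{fits} the frame if it is a $2$-CNF and $g(d_u)=1$ for all $u$.
\end{definition}

When $g$ fits a frame, we fix a formula for it without tautological clauses or repeated literals.
The next observation is a form of the known description of $2$-CNF solution sets by partial orders
with conflicts \cite{BC93}.

\begin{observation}\label{obs:closed}
Suppose that $g$ fits a frame. Then each clause is an \emph{implication} $\neg u\vee v$ with $v<u$,
or a \emph{conflict} $\neg u\vee\neg v$. Call a set \emph{closed} if it satisfies all the
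implications. Then:
\begin{enumerate}
\item every set $[i]$ is closed, and so are unions and intersections of closed sets;
\item every closed subset of a positive set is positive.
\end{enumerate}
\end{observation}
\begin{proof}
Each clause has a negative literal $\neg u$, because $\emptyset$ is positive. The set $d_u$ is
positive and contains $u$, so the clause has a second literal. If that literal is $v$, then
$v\in d_u$, and so $v<u$. Item 1 follows. For item 2, note that deleting elements cannot falsify a
conflict.
\end{proof}

\subsection{Finding a Falsified Clause}

\begin{algorithm}[ht]
\caption{\textsc{FindClause}}\label{alg:find}
\textbf{Input:} query access to $g$, a frame, and a set $x$ with $g(x)=0$.
\begin{enumerate}[nosep]
\item By binary search, find $u$ with $g(x\cap[u-1])=1$ and $g(x\cap[u])=0$.
Put $y=x\cap[u-1]$ and $d=d_u\setminus\{u\}$.
\item If $g(d_u)=0$, return the clause $\neg u$.
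\item Form a path $d=w_0,w_1,\dots,w_t=y$ as follows. Delete the elements of $d\setminus y$ in
decreasing order, and then insert the elements of $y\setminus d$ in increasing order.
\item By binary search, find $j$ with $g(w_{j-1}+u)=1$ and $g(w_j+u)=0$. Let $v$ be the coordinate
in which $w_{j-1}$ and $w_j$ differ.
\item Return the clause on the two variables $u,v$ that $x$ falsifies.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:find}
Algorithm~\ref{alg:find} is deterministic, makes $O(\log n)$ queries, and returns a clause $c(x)$
with one or two literals that $x$ falsifies. If $g$ fits the frame, then $c(x)$ is a clause of its
formula.
\end{lemma}
\begin{proof}
The first search is possible because $g(\emptyset)=1$ and $g(x)=0$. It finds some $u\in x$. If
Step~4 is reached, then $g(w_0+u)=g(d_u)=1$ and $g(w_t+u)=g(x\cap[u])=0$, so the second search is
possible too. This proves the first statement.

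Suppose that $g$ fits the frame, so that Step~2 does not return. We claim that the whole path is
positive. The set $y$ is positive by Step~1, and $d=d_u\cap[u-1]$ is positive by
Observation~\ref{obs:closed}. Each set on the path has the form
\[
 (y\cap d)\cup(d\cap[i])\qquad\text{or}\qquad(y\cap d)\cup(y\cap[i])
\]
for some $i$. It is therefore a closed subset of $d$ or of $y$, which proves the claim.

Now take any clause of the formula that $w_j+u$ falsifies. It is satisfied by $w_j$, so it involves
$u$. It is satisfied by $w_{j-1}+u$, so it involves $v$. Having width at most two, it is the clause
on $u,v$ that $w_j+u$ falsifies. Finally, $v<u$, and the path changes coordinate $v$ to its value in
$y$. Hence $w_j+u$ agrees with $x$ on both $u$ and $v$, and the clause is $c(x)$.
\end{proof}

\subsection{The Picky Tester}

We use the following birthday lemma. It is implicit in \cite{DR11} and is stated and proved in
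\cite{CFP24}.

\begin{lemma}[{\cite[Section~2.1]{CFP24}}]\label{lem:birthday}
Consider a bipartite graph with sides $A$ and $B$, and distributions $\mu$ on $A\cup\{\#\}$ and
$\nu$ on $B\cup\{\#\}$. Suppose that $\mu(C_1)+\nu(C_2)\ge\eps$ for every vertex cover
$C_1\cup C_2$ with $C_1\subseteq A$ and $C_2\subseteq B$. Draw $m$ independent samples from $\mu$
and $m'$ from $\nu$, where $mm'\ge100|A|/\eps^2$ and $m,m'\ge100/\eps$. With probability at least
$0.99$, some edge has both endpoints among the samples.
\end{lemma}

\begin{algorithm}[ht]
\caption{\textsc{PickyTest}}\label{alg:picky}
\textbf{Input:} query access to $g$, labeled samples from $\cD'$, a frame, and $\eps\in(0,1)$.
\begin{enumerate}[nosep]
\item Draw $m=\lceil100n/(\eps\sqrt{\log n})\rceil$ samples. Compute $c(x)$ for each negative one.
\item Draw $m'=\lceil100n\sqrt{\log n}/\eps\rceil$ further samples.
\item If a positive sample falsifies one of the computed clauses, output $\Reject$. Otherwise output
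$\Accept$.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:picky}
Algorithm~\ref{alg:picky} has cost $O(n\sqrt{\log n}/\eps)$. It always accepts if $g$ fits the
frame. For any frame, it rejects with probability at least $0.99$ if $g$ is $\eps$-far from
$\CNF_2$ under $\cD'$.
\end{lemma}
\begin{proof}
The cost is $O(m\log n+m')$, as claimed.

\textbf{Completeness.} By Lemma~\ref{lem:find}, the computed clauses belong to the formula for $g$.
No positive string falsifies them.

\textbf{Soundness.} Let $A$ be the set of the $2r^2$ clauses with one or two literals, and let $B$
be the set of positive strings. Join each clause to the strings that falsify it. For $x\sim\cD'$,
let $\mu$ be the law of $c(x)$, with value $\#$ when $x$ is positive. Let $\nu$ be the law of $x$,
with value $\#$ when $x$ is negative.

Given a vertex cover $C_1\cup C_2$, let $g'$ be the conjunction of the clauses outside $C_1$. A
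negative $x$ with $c(x)\notin C_1$ has $g'(x)=0$. A positive $x\notin C_2$ falsifies only clauses of
$C_1$, so it has $g'(x)=1$. Therefore
\[
 \mu(C_1)+\nu(C_2)\ \ge\ \dist_{\cD'}(g,g')\ >\ \eps ,
\]
and Lemma~\ref{lem:birthday} applies.
\end{proof}

\section{Algorithmic Technique II: Reconstructing a Frame}\label{sec:reconstruct}

We now remove the assumption that a frame is given. Negating a variable preserves $\CNF_2$. So once
we have seen a positive string $z$, we may translate every sample and query by $z$, and assume that
$f(\emptyset)=1$.

\begin{algorithm}[ht]
\caption{Distribution-free tester for $2$-CNF formulas}\label{alg:main}
\textbf{Input:} query access to $f$, labeled samples from $\cD$, and $\eps\in(0,1)$.
\begin{enumerate}[nosep]
\item Draw $\lceil5/\eps\rceil$ samples. If none is positive, output $\Accept$. Otherwise translate
by a positive one, so that $f(\emptyset)=1$.
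\item Draw $\lceil40n/\eps\rceil$ samples, and let $P$ be the set of positive ones. The
\emph{column} of a variable is the set of strings in $P$ that contain it.
\item Let $B_0$ be the set of variables with empty column. Group the others into classes
$B_1,\dots,B_r$ with equal columns, listed in non-increasing order of column size.
\item For $y\subseteq[r]$, let $\iota(y)=\bigcup_{u\in y}B_u$ and $g(y)=f(\iota(y))$. Let $d_u$ be
the set of $v\in[r]$ such that the column of $B_v$ contains the column of $B_u$.
\item Let $\cD'$ draw $x\sim\cD$ and return $\iota^{-1}(x)$ if $x$ is in the image of $\iota$, and
$\emptyset$ otherwise.
\item Run \textsc{PickyTest} on $g$, $\cD'$, $(d_u)_{u\in[r]}$ and $\eps/2$, and give its output.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:reconstruct}
Suppose that Algorithm~\ref{alg:main} reaches Step~2. Then:
\begin{enumerate}
\item The sets $d_u$ form a frame. If $f\in\CNF_2$, then $g$ fits this frame.
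\item For any $f$, with probability at least $0.99$, the positive strings outside the image of
$\iota$ have mass at most $\eps/2$ under $\cD$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly $u\in d_u$. If $v\in d_u$ and $v\ne u$, then the column of $B_v$ is strictly larger than
that of $B_u$, so $v<u$. Hence the sets form a frame.

Suppose that $f\in\CNF_2$. The function $g$ is obtained by identifying some variables and setting
others to $0$, so it is a $2$-CNF. As $g(\emptyset)=1$, each of its clauses has a negative literal,
and hence at most one positive literal. It follows that an intersection of positive sets is
positive. The set $d_u$ is the intersection of the sets $\iota^{-1}(x)$, taken over the strings
$x\in P$ that contain $B_u$. There is at least one such string, so $g(d_u)=1$.

For item 2, reveal the samples one at a time, and form the classes after each sample. The image of
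$\iota$ can only grow. A positive sample outside the current image either meets $B_0$ or splits some
class $B_u$. In both cases $r$ increases, and this can happen at most $n$ times. If the mass in item
2 exceeds $\eps/2$ at the end, then it exceeded $\eps/2$ before every draw. So the failure
probability is at most
\[
 \Pr\big[\mathrm{Bin}(\lceil40n/\eps\rceil,\eps/2)\le n\big]\le e^{-9n}<0.01 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
A query to $g$ takes one query to $f$, and a labeled sample from $\cD'$ takes one from $\cD$. The
cost bound thus follows from Lemma~\ref{lem:picky}. Every step runs in polynomial time.

\textbf{Completeness.} If $f\in\CNF_2$, then either Step~1 accepts or $g$ fits the frame. In the
second case \textsc{PickyTest} always accepts.

\textbf{Soundness.} Suppose that $f$ is $\eps$-far from $\CNF_2$. The constant $0$ is a $2$-CNF, so
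the positive strings have mass more than $\eps$, and Step~1 accepts with probability at most
$e^{-5}<0.01$. Assume that it does not, and that the event in item 2 of
Lemma~\ref{lem:reconstruct} occurs.

Let $g'$ be any $2$-CNF on $\zo^r$. Define $f'$ to be $g'\circ\iota^{-1}$ on the image of $\iota$
and $0$ elsewhere. Then $f'$ is a $2$-CNF: it forces the variables of $B_0$ to be $0$, forces the
variables within each $B_u$ to be equal, and applies the clauses of $g'$ to one representative of
each class. Hence
\[
 \eps<\dist_\cD(f,f')\le\dist_{\cD'}(g,g')+\eps/2 .
\]
So $g$ is $(\eps/2)$-far from $\CNF_2$ under $\cD'$, and \textsc{PickyTest} rejects with probability
at least $0.99$. The total error probability is at most $0.03$.
\end{proof}

\section{A Template for Lower Bounds}\label{sec:template}

Our three lower bounds share one argument. Throughout, let $R=n^{k+2}$.

\begin{definition}[Hiding Scheme]\label{def:scheme}
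A \emph{hiding scheme} consists of:
\begin{itemize}
\item random strings $x_1,\dots,x_R\in\zo^n$;
\item uniform labels $b_1,\dots,b_R\in\zo$, independent of each other and of the strings;
\item a random Boolean function $f_\no$;
\item for each $U\subseteq[R]$, a Boolean function $f_U$ determined by
$(x_\omega,b_\omega)_{\omega\in U}$.
\end{itemize}
It has \emph{capacity $S$ for $\bbP$ against $Q$ queries} if the following holds. Fix any
$U\subseteq T\subseteq[R]$ with $|T|\le S$, and any rule that computes $Q$ strings from
$(x_\omega,b_\omega)_{\omega\in U}$. Then, with high probability:
\begin{enumerate}[label=(H\arabic*)]
\item $f_T\in\bbP$;
\item $f_\no(x_\omega)=b_\omega$ for all $\omega\in[R]$;
\item $f_U$, $f_T$ and $f_\no$ agree on $\emptyset$, on $x_\omega$ for all $\omega\in U$, and on the
$Q$ computed strings.
\end{enumerate}
\end{definition}

One should think of $T$ as the support of a yes-instance and of $U$ as the part of the support that
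the tester has sampled. Condition (H3) says that the tester could have answered its own queries.

We need the following form of the lower bound for estimating support size
\cite{RRSS09,VV11,WY19}. Appendix~\ref{app:support} proves it by the Chebyshev method of
\cite{WY19}.

\begin{lemma}\label{lem:support}
For every large $S$ and every $R$, there are an integer $q$ with $\Omega(S/\log^2S)\le q\le S$ and
random distributions $\mu_\yes,\mu_\no$ on $[R]$ such that, as $S\to\infty$:
\begin{enumerate}
\item with probability $1-o(1)$, the support of $\mu_\yes$ has size at most $S$;
\item with probability $1-o(1)$, $\mu_\no(\omega)\ge0.8/R$ for all $\omega\in[R]$;
\item the law of $q$ independent draws from the random distribution $\mu_\yes$ is within total
variation distance $o(1)$ of the corresponding law for $\mu_\no$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:template}
Let $\bbP\subseteq\PTF_k$ have a hiding scheme of capacity $S$ against $Q$ queries, where
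$S\to\infty$ with $n$. For $\eps\le1/4$, a distribution-free tester for $\bbP$ that makes at most
$Q$ queries must draw $\Omega\big(S/(\eps\log^2S)\big)$ samples.
\end{lemma}
\begin{proof}
Take $q$ from Lemma~\ref{lem:support}, and consider a tester that draws at most $q/(400\eps)$
samples. Draw the scheme. Independently, draw $\mu=\mu_\yes$ in the yes-case and $\mu=\mu_\no$ in
the no-case. Let $\cD$ return $x_\omega$ for $\omega\sim\mu$ with probability $4\eps$, and
$\emptyset$ otherwise. In the yes-case the input function is $f_T$, where $T$ is the support of
$\mu$. In the no-case it is $f_\no$.

\textbf{The yes-functions are in $\bbP$.} This holds with high probability by item 1 of
Lemma~\ref{lem:support} and (H1).

\textbf{The no-functions are far from $\bbP$.} The VC dimension of $\PTF_k$ is at most $n^k+1$. By
the Sauer--Shelah lemma, $|\PTF_k|\le(2^n+1)^{n^k+1}=2^{o(R)}$. Condition on the strings. By
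Hoeffding's inequality, a fixed function gets fewer than $0.4R$ of the labels wrong with probability
at most $e^{-0.02R}$. So with high probability every member of $\PTF_k$ gets at least $0.4R$ labels
wrong. By (H2) and item 2 of Lemma~\ref{lem:support}, its distance from $f_\no$ under $\cD$ is then
at least $4\eps\cdot0.8\cdot0.4>\eps$.

\textbf{Indistinguishability.} Generate the samples from a sequence
$\omega_1,\dots,\omega_q$ of independent draws from $\mu$, together with coins of bias $4\eps$ that
decide when the next index is used. By Markov's inequality, the sequence runs out with probability
at most $0.01$. Let $U=\{\omega_1,\dots,\omega_q\}$.

In the \emph{ideal run}, the tester gets all labels and answers from $f_U$, and it is stopped if the
sequence runs out. This run uses only the sequence and randomness independent of it, in the same way
in both cases. By item 3 of Lemma~\ref{lem:support}, its acceptance probabilities in the two cases
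differ by $o(1)$.

Now fix $\mu$, the sequence, and all coins, including those of the tester. The queries of the ideal
run are then computed by a fixed rule from $(x_\omega,b_\omega)_{\omega\in U}$. Apply (H3), taking
$T=U$ in the no-case. With high probability the real input function gives the same answers as $f_U$,
so the real run equals the ideal run unless the sequence runs out.

The real acceptance probabilities therefore differ by at most $0.02+o(1)$. For a correct tester they
would differ by at least $1/2-o(1)$.
\end{proof}

\section{Sample-Based Testing}

As a first use of the template, we show that the queries in Theorem~\ref{thm:upper} are necessary
for beating learning by a polynomial factor.

\begin{proposition}\label{prop:samples}
For $\eps\le1/4$, a sample-based distribution-free tester for $\CNF_2$ must draw
$\Omega\big(n^2/(\eps\log^4n)\big)$ samples.
\end{proposition}
\begin{proof}
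We give a scheme with $k=2$, $Q=0$ and $S=\lfloor n^2/(100w^2)\rfloor$, where
$w=4\lceil\log n\rceil$. Each $x_\omega$ is the union of $w$ independent uniform pairs of variables.
Let $f_\no$ be $0$ on the strings $x_\omega$ with $b_\omega=0$, and $1$ elsewhere. Let $f_U(y)=1$
if and only if every pair inside $y$ lies inside a positive string indexed by $U$.

The function $f_T$ is a conjunction of conflicts, which gives (H1). Two given strings coincide with
probability at most $\big(\binom{2w}2/\binom n2\big)^w=o(R^{-2})$, which gives (H2).

The positive strings indexed by $T$ cover at most $2Sw^2\le\frac12\binom n2$ pairs. So a given
negative string has all of its $w$ chosen pairs covered with probability at most $2^{-w}\le n^{-4}$.
By a union bound, with high probability $f_T$ vanishes on all negative strings indexed by $T$. So
does $f_U$, since $f_U\le f_T$. All three functions equal $1$ on $\emptyset$ and on the positive
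strings indexed by $U$. This gives (H3), and Lemma~\ref{lem:template} applies.
\end{proof}

\section{Lower Bound for Width Two}

\subsection{The Construction}

Here $k=2$ and $R=n^4$. Set
\[
 m=\lfloor n/(2s)\rfloor,\qquad w=4\lceil\log n\rceil,\qquad S=\lfloor m/(100w)\rfloor .
\]
We use only the first $2sm$ variables; all functions ignore the others. Partition these variables
uniformly at random into $m$ \emph{atoms} of size $2s$. Independently for each $\omega$, let
$x_\omega$ be the union of a uniformly random set of $w$ atoms. Call $x_\omega$ negative if
$b_\omega=0$.

\textbf{The no-function.} Let $f_\no(y)=1$ if and only if $y$ is a union of atoms and contains at
most half of each negative string $x_\omega$, $\omega\in[R]$.

\textbf{The yes-functions.} For $U\subseteq[R]$, the \emph{$U$-cells} are the classes of variables
that belong to the same strings among $(x_\omega)_{\omega\in U}$. The \emph{outer cell} $O_U$
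consists of the variables in none of these strings. For $\omega\in U$, the \emph{private cell}
$C_{U,\omega}$ consists of the variables that are in $x_\omega$ and in none of the others. Let
$f_U(y)=1$ if and only if $y$ is a union of $U$-cells that is disjoint from $O_U$ and from
$C_{U,\omega}$ for every negative $\omega\in U$.

\subsection{Membership and Labels}

Each $f_T$ is defined by equalities between variables and by clauses $\neg u$. It is therefore a
$2$-CNF, which gives (H1).

Fix a set of at most $m/100$ atoms. An independent string $x_\omega$ has at least half of its atoms
in this set with probability at most
\begin{equation}\label{eq:cover}
 \binom w{w/2}100^{-w/2}\le5^{-w}\le n^{-9}.
\end{equation}
There are fewer than $n^8$ pairs of strings. So with high probability any two strings share less
than half of their atoms, which gives (H2).

\subsection{Indistinguishability}

\begin{lemma}
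The scheme satisfies (H3) with $Q=2^s$.
\end{lemma}
\begin{proof}
Fix $U\subseteq T$ with $|T|\le S$. The strings indexed by $T$ cover at most $m/100$ atoms, so
$O_T\ne\emptyset$. By \eqref{eq:cover} and a union bound, with high probability:
\begin{quote}
$(*)$ For every $\omega\in[R]$, the strings indexed by $T\setminus\{\omega\}$ cover less than half
of $x_\omega$.
\end{quote}
With high probability some index outside $U$ is also negative. Let $y$ be one of the strings in
(H3). There are three cases, and the first is the only one in which we use any further randomness.

\textbf{Case 1: $y$ splits a $U$-cell $C$.} Then $f_U(y)=0$. Condition on
$(x_\omega,b_\omega)_{\omega\in U}$, which determines $y$, and not on the two events above. Every
partition into atoms that refines the $U$-cells gives these strings the same likelihood. So the
atoms within $C$ form a uniformly random partition of $C$. Write $|C|=2st$. The set $y\cap C$ can be
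a union of atoms only if its size is $2sj$ for some $0<j<t$, and it then is one with probability
\[
 \binom tj\Big/\binom{2st}{2sj}\ \le\ \binom tj^{1-2s}\ \le\ 2^{1-2s}.
\]
Only the $2^s$ computed strings can fall in this case, so with high probability none of those that
do is a union of atoms. Since $T$-cells are unions of atoms, we get $f_T(y)=f_\no(y)=0$.

In the other two cases, $y$ is a union of $U$-cells, and hence a union of $T$-cells and of atoms.

\textbf{Case 2: $y$ contains $O_U$.} As $\emptyset\ne O_T\subseteq O_U$, we have
$f_U(y)=f_T(y)=0$. By $(*)$, more than half of any negative string indexed outside $U$ lies in
$O_U$. So $f_\no(y)=0$ as well.

\textbf{Case 3: $y$ is disjoint from $O_U$.} Then $y$ is disjoint from $O_T$ and from
$C_{T,\omega}$ for all $\omega\in T\setminus U$, because these sets lie in $O_U$. By $(*)$, it
contains less than half of each $x_\omega$ with $\omega\notin U$. Thus only the negative
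$\omega\in U$ can affect the three values.

For such an $\omega$ we have $C_{T,\omega}\subseteq C_{U,\omega}\subseteq x_\omega$, and by $(*)$
the smallest of these sets is more than half of $x_\omega$. The string $y$ either contains
$C_{U,\omega}$ or is disjoint from it. So the following are equivalent: $y$ meets $C_{U,\omega}$;
$y$ meets $C_{T,\omega}$; $y$ contains more than half of $x_\omega$. Hence
$f_U(y)=f_T(y)=f_\no(y)$.
\end{proof}

Since $S=\Theta(n/(s\log n))$, Lemma~\ref{lem:template} gives Theorem~\ref{thm:lower2}.

\section{Lower Bound for Width Three and Above}

\subsection{The Construction}

Let $C$ be a large constant depending on $k$. Let $a$ and $m$ be the largest powers of two that are
at most $n/C$ and $n/(Cs)$, respectively. Set
\[
 S=a^{k-1}m/4=\Theta(n^k/s).
\]
A \emph{key} is a pair $(i,p)$ consisting of an \emph{address}
$i=(i_1,\dots,i_{k-1})\in[a]^{k-1}$ and a \emph{password} $p\in\mathbb F_2^{3s}$. Draw independent
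uniform linear maps $h_1,\dots,h_{6s}\colon\mathbb F_2^{3s}\to\mathbb F_2^{\log m}$.

Build a circuit of NOT gates and two-input AND gates that reads a key in binary and computes the
bits
\begin{align*}
 A_{t,\alpha}&=\mathbf 1[i_t=\alpha] &&(t\in[k-1],\ \alpha\in[a]),\\
 H_{j,\beta}&=\mathbf 1[h_j(p)=\beta] &&(j\in[6s],\ \beta\in\mathbb F_2^{\log m}).
\end{align*}
A decoder on $b$ bits takes $O(2^b)$ gates, and each $h_j$ takes $O(s\log m)$ gates. So the circuit
has $O(ka+sm+s^2\log m)$ inputs and gates. This is at most $n$ if $C$ is large enough, since
$s\le n^{1/3}$. Let $\enc(i,p)\in\zo^n$ list the values of all inputs and gates, padded with zeros.
The map $\enc$ is injective.

Draw $R$ independent uniform keys, independently of the maps $h_j$, and let $x_1,\dots,x_R$ be their
encodings. Let $f_U$ be the indicator of $\{x_\omega:\omega\in U,\ b_\omega=1\}$, and let
$f_\no=f_{[R]}$.

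\subsection{The Yes-Functions Are in the Class}

We store the accepted passwords of each address in a Bloom filter \cite{Blo70}, and choose the
parameters so that it has no false positives at all.

\begin{lemma}
Fix $T$ with $|T|\le S$. With high probability, $f_T\in\CNF_k$ if $k\ge3$, and $f_T\in\PTF_2$ if
$k=2$.
\end{lemma}
\begin{proof}
For each address $i$, let $P_i$ be the set of passwords $p$ such that $(i,p)$ is the key of some
$\omega\in T$ with $b_\omega=1$. The number of keys indexed by $T$ that have address $i$ is binomial
with mean at most $m/4$. It exceeds $m/2$ with probability at most $e^{-m/12}$. Since $m\ge\sqrt n$,
with high probability $|P_i|\le m/2$ for all $i$. Fix keys and labels for which this holds.

Impose two kinds of constraints on a string in $\zo^n$.
\begin{enumerate}
\item Each gate has the correct value given its inputs, and each padding variable is $0$.
\item For each address $i$, each $j\in[6s]$ and each $\beta\notin h_j(P_i)$,
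\begin{equation}\label{eq:filter}
 A_{1,i_1}\cdots A_{k-1,i_{k-1}}\cdot H_{j,\beta}=0 .
\end{equation}
\end{enumerate}
The constraints of the first kind say that the string is $\enc(i,p)$ for some key. Those of the
second kind then say that $h_j(p)\in h_j(P_i)$ for every $j$. This is true if $p\in P_i$.

Suppose that $p\notin P_i$. Two distinct passwords collide under $h_j$ with probability $1/m$, so
$h_j(p)\in h_j(P_i)$ with probability at most $1/2$, independently for each $j$. By a union bound,
the probability that some such key satisfies all the constraints is at most
$a^{k-1}\cdot2^{3s}\cdot2^{-6s}=o(1)$. So with high probability the constraints define exactly
$f_T$.

A gate constraint involves at most three variables, so it is a $3$-CNF; this is the usual encoding
of a circuit by a formula \cite{Tse68}. Each constraint \eqref{eq:filter} is a clause of width $k$.
Hence $f_T\in\CNF_k$ when $k\ge3$.

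Now let $k=2$. For each constraint we choose a polynomial of degree at most two that is nonnegative
on $\zo^n$, and that vanishes exactly where the constraint holds. For $y=u\wedge v$, use
Rosenberg's polynomial $uv-2uy-2vy+3y$ \cite{Ros75}. For $y=\neg u$, use $(u+y-1)^2$. For a padding
variable, use the variable itself, and for \eqref{eq:filter}, use its left-hand side. If $\pi$ is
the sum of these polynomials, then $f_T=\mathbf 1[-\pi\ge0]\in\PTF_2$.
\end{proof}

\subsection{Indistinguishability}

\begin{lemma}
The scheme satisfies (H2), and it satisfies (H3) with $Q=2^s$.
\end{lemma}
\begin{proof}
The hypothesis on $s$ gives $R\le2^s$. The passwords are therefore all distinct, except with
probability at most $R^22^{-3s}\le2^{-s}$. This gives (H2).

We have $f_U\le f_T\le f_\no$, and these functions can differ only at strings $x_\omega$ with
$\omega\notin U$. When the passwords are distinct, no string indexed by $U$ is of this form. Now
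condition on the maps $h_j$ and on the keys and labels indexed by $U$. This fixes the $Q$ computed
strings, while the other keys remain uniform. As $\enc$ is injective, the probability that
$\emptyset$ or a computed string equals some $x_\omega$ with $\omega\notin U$ is at most
$(2^s+1)R\,2^{-3s}=o(1)$.
\end{proof}

Lemma~\ref{lem:template} now gives Theorem~\ref{thm:lowerk}.

\appendix

\section{Omitted Proof: Hiding the Support Size}\label{app:support}

\begin{proof}[Proof of Lemma~\ref{lem:support}]
Set $J=\lceil\log S\rceil$, $\eta=1/(20J^2)$, $\theta=S/(400J^2)$ and $q=\lfloor\theta/2\rfloor$.

\paragraph{Step 1: Interpolation weights.}
For $i=0,\dots,J$, define
\[
 y_i=\cos(i\pi/J),\qquad
 \lambda_i=\frac{1+\eta-y_i}{2+\eta}\in\Big[\frac1{60J^2},\,1\Big],\qquad
 c_i=\prod_{l\ne i}\frac{1+\eta-y_l}{y_i-y_l}.
\]
By Lagrange interpolation, $\sum_ic_ip(y_i)=p(1+\eta)$ for every polynomial $p$ of degree at most
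$J$. In particular,
\begin{equation}\label{eq:moments}
 \sum_ic_i\lambda_i^t=\mathbf 1[t=0]\qquad(0\le t\le J).
\end{equation}
The sign of $c_i$ is $(-1)^i$, which is the value at $y_i$ of the Chebyshev polynomial $T_J$. Hence
\[
 \sum_i|c_i|=T_J(1+\eta)\le\cosh\big(J\sqrt{2\eta}\big)\le1.1 .
\]
Since $\sum_ic_i=1$, the negative $c_i$ have total absolute value at most $0.05$.

\paragraph{Step 2: The distributions.}
In the yes-case, for each $i$ with $c_i>0$, independently create a Poisson number of \emph{tokens}
of weight $\lambda_i$, with mean $\theta|c_i|e^{\lambda_i}/\lambda_i$. In the no-case, do the same
for each $i$ with $c_i<0$. Place each token on an independent uniform element of $[R]$. In the
no-case, also give each element of $[R]$ an extra weight of $\theta/R$. Normalize the weights to
obtain $\mu_\yes$ and $\mu_\no$. (If the yes-case has no tokens, use any point mass.)

The number of yes-tokens is Poisson with mean at most $1.1e\cdot60J^2\theta<S/2$, which gives
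item~1. The total weight of the no-tokens has mean and variance at most $0.05e\theta<0.14\theta$. So
it is at most $\theta/4$ with probability $1-o(1)$, which gives item~2.

\paragraph{Step 3: The samples.}
Given the weights, draw each token a Poisson number of times, with mean equal to its weight, and
record its location. In the no-case, the extra weight contributes a Poisson number of uniform
elements, with mean $\theta$. We regard these as further tokens that are drawn once each.

Let $F_j$ be the number of tokens drawn exactly $j$ times, for $j\ge1$. By Poisson splitting, the
$F_j$ are independent Poisson variables. Their means are
\[
 \frac\theta{j!}\sum_{c_i>0}c_i\lambda_i^{j-1}\quad\text{(yes-case)},\qquad
 \frac\theta{j!}\Big(\mathbf 1[j=1]+\sum_{c_i<0}|c_i|\lambda_i^{j-1}\Big)\quad\text{(no-case)}.
\]
By \eqref{eq:moments}, these are equal for $j\le J+1$. In either case, the means with $j>J+1$ sum to
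at most $3\theta/(J+2)!=o(1)$. Given the $F_j$, the locations of the drawn tokens are independent
and uniform. So the two recorded multisets are within total variation distance $o(1)$.

Given the weights, a uniformly random ordering of the multiset is a sequence of independent draws
from $\mu_\yes$ or $\mu_\no$. Its length is Poisson, with mean equal to the total weight. In both
cases the total weight has mean at least $\theta$ and variance at most $3\theta$, so the length is
at least $q$ with probability $1-o(1)$. Keeping the first $q$ draws gives item~3.
\end{proof}

\end{document}
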